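\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\BiGal}{BiGal}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\qdet}{{\rm det}_q}

\numberwithin{equation}{section}

\title{A direct computation of the bi-Galois objects over the coordinate algebra of the Frobenius-Lusztig kernel of ${\rm SL}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short matrix proof of Bichon's theorem that the bi-Galois objects over $u_q(sl(2))^*$, for $q$ of odd order $N>1$, form the group $\PSL(2)$. We also obtain his embedding of $\PSL(n)$ into the group of bi-Galois objects over $u_q(sl(n))^*$ when $n$ and $N$ are coprime, and show that no such embedding exists otherwise.
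\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a finite-dimensional Hopf algebra over an algebraically closed field $k$ of characteristic zero. The tensor auto-equivalences of ${\rm mod}(U)$ are a basic source of elements in the Brauer-Picard group of this category. By work of Schauenburg \cite{sc1}, their isomorphism classes form the group $\BiGal(U^*)$ of bi-Galois objects over the dual of $U$. For $U=u_q(sl(n))$ at a root of unity of odd order, Bichon \cite{bi} constructed a group morphism $\SL(n)\to \BiGal(U^*)$. His main theorem asserts that it induces an embedding of $\PSL(n)$, which is onto when $n=2$.

The purpose of this paper is to give an elementary proof of that theorem. For $n>2$ the statement needs a correction, which is included in the following formulation. Here $\mu_m\subset \SL(n)$, for $m$ dividing $n$, is the group of scalar matrices of order dividing $m$.

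\begin{theorem}\label{main}
Suppose that $q\in k^*$ has odd order $N>1$. Let $n\geq 2$ and $d=\gcd(n,N)$.
\begin{enumerate}
\item There is an injective group morphism
$$\SL(n)/\mu_{n/d}\longrightarrow \BiGal(u_q(sl(n))^*).$$
In particular $\PSL(n)$ embeds into $\BiGal(u_q(sl(n))^*)$ if $d=1$.
\item For $n=2$, this is an isomorphism $\PSL(2)\simeq \BiGal(u_q(sl(2))^*)$.
\item If $d>1$, no subgroup of $\BiGal(u_q(sl(n))^*)$ is isomorphic to $\PSL(n)$.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{bi} (we refer to the arXiv version) is stated without the hypothesis $d=1$, which is automatic for $n=2$. Assertion (3) shows that it fails when $d>1$, so (1) and (2) prove it in every case in which it is true. Remark \ref{gap} locates the discrepancy.

The substantial assertion is (2). In \cite{bi} the right Galois objects are determined first, by combining Schauenburg's exact sequence \cite{sc2}, the normal basis theorem of Kreimer and Cook \cite{kc}, and Aubriot's classification of the Galois objects over $\mathcal O(\SL_q(2))$ in terms of bilinear forms \cite{au}. The left coaction is then recovered from a uniqueness theorem in \cite{sc1} and a computation of the Hopf automorphisms of $u_q(sl(2))^*$. Davydov, Etingof and Nikshych \cite{den} later extended (2) to all simple Lie algebras, for $N$ large enough and prime to the determinant of the Cartan matrix. They use braidings, equivariantization, and an algebraic group structure on groups of auto-equivalences.

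We need none of these tools, because we work with the two coactions $\lambda,\rho$ of a bi-Galois object $T$ at the same time. Let $x$ be the matrix of generators of $u_q(sl(2))^*$. A dimension count provides an invertible matrix $t\in M_2(T)$ with $\lambda(t)=xt$ and $\rho(t)=tx$. If $t^\#$ is its quantum adjugate, then $\lambda$ shows that $t^\#t$ has its entries in $k$, and $\rho$ shows that it is a multiple of the identity. After rescaling, $t$ therefore satisfies the relations of $\mathcal O(\SL_q(2))$, and $(t_{ij}^N)$ is the element of $\SL(2)$ that gives rise to $T$. The only results quoted for (1) and (2) are the group law of $\BiGal$ and the standard description of $\mathcal O(\SL_q(n))$ and its quotient $u_q(sl(n))^*$.

The morphism in (1) is Bichon's. The idea of reading off a matrix from a cotensor product, and of producing scalars from it by coinvariance, is used by Aubriot \cite{au} for one-sided Galois objects over $\mathcal O(\SL_q(2))$, following \cite{ul,bi1}. Our contribution is to carry it out directly over the finite-dimensional quotient, where the second coaction and Schur's lemma replace the classification results.

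Section 2 collects what we need on bi-Galois objects. Assertions (1) and (2) are proved in Section 3. Section 4, on which they do not depend, contains the proof of (3).

\section{Preliminaries}

\subsection{Notation and conventions}
We use Sweedler's notation, and comodules are right comodules unless otherwise stated. The groups $\SL(n)$ and $\PSL(n)$ are the abstract groups of $k$-points. Linear maps are applied to matrices entry by entry.

Two algebras $L$ and $T$ are regarded as commuting subalgebras of $L\otimes T$ and of $T\otimes L$. Thus for $x\in M_n(L)$, $t\in M_n(T)$ and maps $\lambda:T\to L\otimes T$, $\rho:T\to T\otimes L$, the equations
\begin{equation}\label{cov}
\lambda(t)=xt,\qquad \rho(t)=tx
\end{equation}
mean that $\lambda(t_{ij})=\sum_l x_{il}\otimes t_{lj}$ and $\rho(t_{ij})=\sum_l t_{il}\otimes x_{lj}$.

\subsection{Bi-Galois objects}
A bi-Galois object over a Hopf algebra $L$ is an $L$-bicomodule algebra $T\neq 0$, with coactions $\lambda$ and $\rho$, for which both maps
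\begin{align*}
\kappa_l:T\otimes T&\longrightarrow L\otimes T, & \kappa_r:T\otimes T&\longrightarrow T\otimes L,\\
s\otimes s'&\longmapsto s_{(-1)}\otimes s_{(0)}s', & s\otimes s'&\longmapsto ss'_{(0)}\otimes s'_{(1)}
\end{align*}
are bijective. Morphisms are bicolinear algebra maps. We use three standard facts.

$\bullet$ An element $s\in T$ that is coinvariant for $\lambda$ or for $\rho$ lies in $k$. Indeed $s\otimes 1$ and $1\otimes s$ then have the same image under $\kappa_l$ or $\kappa_r$.

$\bullet$ A morphism $f:T\to Z$ of bi-Galois objects is bijective. Indeed, applying $Z\otimes_T-$ to the map $\kappa_r$ of $T$ gives a bijection $Z\otimes T\to Z\otimes L$, which is $\id_Z\otimes f$ followed by the map $\kappa_r$ of $Z$.

$\bullet$ The isomorphism classes of bi-Galois objects form a group $\BiGal(L)$ under the cotensor product $\square_L$, with unit $[L]$, see \cite{sc1}.

\subsection{The matrix attached to a comodule}
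Let $V=k^n$ be an $L$-comodule, with coaction $e_j\mapsto\sum_i e_i\otimes x_{ij}$, and let $T$ be a bi-Galois object. Writing elements of $V\otimes T=T^n$ as columns, we have
$$V\square_LT=\{w\in T^n : \lambda(w)=xw\}.$$
This is an $L$-comodule through $\rho$. The next lemma is a matrix form of Ulbrich's fibre functor construction \cite{ul}.

\begin{lemma}\label{matrix}
Assume that $L$ is finite-dimensional, and put $W=V\square_LT$.
\begin{enumerate}
\item $T$ is finite-dimensional and $\dim W=n$.
\item If $V$ has no non-zero coinvariant vector, neither has $W$.
\item If $W\simeq V$, then some invertible matrix $t\in M_n(T)$ satisfies \eqref{cov}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a finite-dimensional subspace $X\subset T$ with $\kappa_l^{-1}(L\otimes 1)\subset X\otimes T$. As $\kappa_l$ is right $T$-linear, we get $T\otimes T=X\otimes T$, so $T=X$. As $\kappa_l$ is also left $L$-colinear for the coactions on the first factors, it induces a bijection
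\begin{equation}\label{free}
W\otimes T=V\square_L(T\otimes T)\simeq V\square_L(L\otimes T)\simeq T^n,\qquad w\otimes s\longmapsto ws.
\end{equation}
Comparing dimensions gives $\dim W=n$.

(2) A coinvariant $w\in W$ has its entries in $k$. Then $xw=\lambda(w)=w$, which says that $w$ is a coinvariant vector of $V$.

(3) Take a basis $w_1,\ldots,w_n$ of $W$ with $\rho(w_j)=\sum_i w_i\otimes x_{ij}$, and let $t$ have these columns. Then \eqref{cov} holds. By \eqref{free}, left multiplication by $t$ is an automorphism of the right $T$-module $T^n$, so $t$ is invertible.
\end{proof}

\section{Application to $u_q(sl(n))^*$}

From now on $q$ has odd order $N>1$. The algebra $H=\mathcal O(\SL_q(n))$ is generated by the entries of an $n\times n$ matrix $x$, subject to the relations
\begin{equation}\label{quad}
\begin{gathered}
x_{il}x_{im}=qx_{im}x_{il}\quad (l<m),\qquad x_{il}x_{jl}=qx_{jl}x_{il}\quad (i<j),\\
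x_{im}x_{jl}=x_{jl}x_{im},\qquad x_{il}x_{jm}-x_{jm}x_{il}=(q-q^{-1})x_{im}x_{jl}\quad (i<j,\ l<m)
\end{gathered}
\end{equation}
and $\qdet(x)=1$, where $\qdet(x)=\sum_{\sigma\in S_n}(-q)^{\ell(\sigma)}x_{1\sigma(1)}\cdots x_{n\sigma(n)}$. It is a Hopf algebra with $\Delta(x_{ij})=\sum_l x_{il}\otimes x_{lj}$. We start from the same classical description of the Frobenius-Lusztig kernel as \cite{bi}.

$\bullet$ The elements $x_{ij}^N$ are central, and sending the coordinate functions to them identifies $\mathcal O(\SL(n))$ with a Hopf subalgebra $A\subset H$. The lexicographically ordered monomials in the $x_{ij}$ span $H$, so $H$ is a finitely generated $A$-module. See \cite[Chapters 3 and 7]{pw}.

$\bullet$ The quotient Hopf algebra $L=H/(x_{ij}^N-\delta_{ij})$ is $u_q(sl(n))^*$. The $L$-comodule $V=k^n$ with coefficient matrix $x$ is the vector representation: the generators $E_m,F_m,K_m$ $(1\leq m<n)$ act by
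$$E_me_j=\delta_{j,m+1}e_m,\qquad F_me_j=\delta_{j,m}e_{m+1},\qquad K_me_j=q^{\delta_{j,m}-\delta_{j,m+1}}e_j.$$
See \cite{tak} or \cite[III.7]{bg}.

We keep the letter $x$ for the matrix of generators of $L$. The operators $E_m,F_m$ generate $M_n(k)$. Hence $V$ is simple, and \emph{a matrix in $M_n(k)$ that commutes with $x\in M_n(L)$ is a multiple of the identity}. We refer to this as Schur's lemma.

Following \cite{bi}, put $T_g=H/(x_{ij}^N-g_{ij})$ for $g\in\SL(n)$, so that $T_1=L$. An element $a\in A$ becomes the scalar $a(g)$ in $T_g$. Thus $\Delta(a)$ becomes $a(gh)$ in $T_g\otimes T_h$, and $S(a)$ becomes $a(g^{-1})$ in $T_g$. The coproduct and antipode of $H$ therefore induce maps
$$\Delta_{g,h}:T_{gh}\longrightarrow T_g\otimes T_h,\qquad S:T_{g^{-1}}\longrightarrow T_g.$$
In particular $T_g$ is an $L$-bicomodule algebra, with $\lambda=\Delta_{1,g}$ and $\rho=\Delta_{g,1}$. The following lemma proves assertion (1) of Theorem \ref{main}.

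\begin{lemma}\label{morphism}
Each $T_g$ is a bi-Galois object, and $\mathcal T:g\mapsto[T_g]$ is a group morphism $\SL(n)\to\BiGal(L)$ with kernel $\{\zeta^NI:\zeta^n=1\}=\mu_{n/d}$.
\end{lemma}

\begin{proof}
Let $\mathfrak m\subset A$ be the maximal ideal of $g$. If $\mathfrak mH=H$, Nakayama's lemma gives an element of $1+\mathfrak m$ annihilating $H$, which is absurd since $1\in H$. So $T_g\neq0$.

The endomorphisms $u\otimes v\mapsto u_{(1)}\otimes u_{(2)}v$ and $u\otimes v\mapsto uv_{(1)}\otimes v_{(2)}$ of $H\otimes H$ induce the maps $\kappa_l$ and $\kappa_r$ of $T_g$. Their inverses are
$$u\otimes v\longmapsto u_{(1)}\otimes S(u_{(2)})v,\qquad u\otimes v\longmapsto uS(v_{(1)})\otimes v_{(2)}.$$
Through $\Delta_{g,g^{-1}}$ and $\Delta_{g^{-1},g}$, these induce maps from $L\otimes T_g$ and $T_g\otimes L$ to $T_g\otimes T_g$. Hence $T_g$ is bi-Galois. By coassociativity $\Delta_{g,h}$ is a morphism $T_{gh}\to T_g\square_LT_h$, so $\mathcal T$ is a group morphism.

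Consider a morphism $T_g\to L$, and let $y\in M_n(L)$ be the image of the matrix of generators. Bicolinearity reads $\Delta(y_{ij})=\sum_l x_{il}\otimes y_{lj}=\sum_l y_{il}\otimes x_{lj}$, and applying the counit gives $y=x\varepsilon(y)=\varepsilon(y)x$. By Schur's lemma $y=\zeta x$ with $\zeta\in k$. Now $\zeta x$ satisfies the relations of $T_g$ exactly when $\zeta^n=1$ and $g=\zeta^NI$, and it then defines a morphism $T_g\to L$. This gives the kernel.
\end{proof}

The objects $T_g$ are easy to recognize.

\begin{lemma}\label{recognize}
Let $T$ be a bi-Galois object over $L$. If some $t\in M_n(T)$ satisfies \eqref{cov} and the defining relations of $H$, then $T\simeq T_g$ for some $g\in\SL(n)$.
\end{lemma}

\begin{proof}
The algebra map $f:H\to T$, $x_{ij}\mapsto t_{ij}$, is $L$-bicolinear. The elements of $A$ are $L$-coinvariant, because $\Delta(A)\subset A\otimes A$ and the projection $H\to L$ restricts to the counit on $A$. Hence $f(A)\subset k$, and $f|_A$ is the evaluation at some $g\in\SL(n)$. So $f$ induces a morphism $T_g\to T$, necessarily bijective.
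\end{proof}

Now let $n=2$. The generators of $u_q(sl(2))$ satisfy
$$K^N=1,\qquad KE=q^2EK,\qquad KF=q^{-2}FK,\qquad [E,F]=\frac{K-K^{-1}}{q-q^{-1}}.$$
We include a proof of the one well-known fact about modules that we need.

\begin{lemma}\label{two}
A two-dimensional $u_q(sl(2))$-module is trivial or isomorphic to $V$.
\end{lemma}

\begin{proof}
The operator $K$ is diagonalizable, and its eigenvalues $\alpha,\beta$ have odd order, so $\alpha+\beta\neq0$. The trace of the last relation gives $(\alpha+\beta)(\alpha\beta-1)=0$, whence $\beta=\alpha^{-1}$. If $\alpha=1$, then $K=1$ and $E=F=0$. Otherwise $K\neq K^{-1}$, so $E\neq0$. Since $E$ multiplies eigenvalues by $q^2\neq 1$, we may assume that $\alpha=q^2\alpha^{-1}$, that is, $\alpha=q$. Take $v\neq0$ with $Kv=qv$. As $q^{\pm3}$ are not eigenvalues, we have $Ev=0$ and $F^2v=0$, and then $EFv=[E,F]v=v$. The basis $v,Fv$ identifies the module with $V$.
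\end{proof}

The quantum adjugate of a $2\times2$ matrix $y$ over any algebra is
$$y^\#=\begin{pmatrix}y_{22}&-q^{-1}y_{12}\\-qy_{21}&y_{11}\end{pmatrix}=J^{-1}y^{\top}J,\qquad\text{where } J=\begin{pmatrix}0&1\\-q&0\end{pmatrix}.$$
The second expression shows that $(yz)^\#=z^\#y^\#$ if the entries of $y$ commute with those of $z$. Written out, the equations $x^\#x=I=xx^\#$ are the defining relations of $\mathcal O(\SL_q(2))$, as in \cite{dvl}.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $T$ be a bi-Galois object over $L$. By Lemma \ref{matrix}, the comodule $V\square_LT$ is two-dimensional and not trivial, so it is isomorphic to $V$ by Lemma \ref{two}. Lemma \ref{matrix} then gives an invertible $t\in M_2(T)$ with $\lambda(t)=xt$ and $\rho(t)=tx$. Put $C=t^\#t$. We have
$$\lambda(C)=t^\#x^\#xt=C,$$
so $C\in M_2(k)$. Consequently
$$C=\rho(C)=x^\#t^\#tx=x^{-1}Cx,$$
so $C=cI$ with $c\in k$, by Schur's lemma. Thus $t^\#=ct^{-1}$, and $c\neq0$ since $t\neq0$. Dividing $t$ by a square root of $c$ preserves \eqref{cov} and gives $t^\#=t^{-1}$. By Lemma \ref{recognize}, $T\simeq T_g$ for some $g$. Hence $\mathcal T$ is onto, and its kernel is $\{\pm I\}$ by Lemma \ref{morphism}.
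\end{proof}

\begin{remark}\label{gap}
{\rm The general description of the kernel in \cite{bi} agrees with Lemma \ref{morphism}: it asks that $g$, as a character of $A$, extend to a character of $H$ whose matrix commutes with $x\in M_n(L)$. In Section 3 of that paper this is taken to mean that $g$ is scalar. However, it is the extension that must be scalar, and this forces $g$ to be an $N$-th power in $\mu_n$. For $n=N=3$, for instance, $\mathcal T$ is injective on $\SL(3)$.}
\end{remark}

\section{The coprimality condition}

It remains to exclude all other embeddings of $\PSL(n)$ when $d>1$. To do so we repeat the above argument for general $n$, with the $R$-matrix and the quantum determinant in place of the adjugate. The idea of controlling tensor functors through these two data is known, see \cite{kw,den}.

Since $q^2\neq-1$, we have $V\otimes V=V_+\oplus V_-$, where $V_\pm$ has as a basis the vectors $v^\pm_{ij}$ given by
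$$v^+_{ii}=e_i\otimes e_i,\qquad v^+_{ij}=qe_i\otimes e_j+e_j\otimes e_i,\qquad v^-_{ij}=e_i\otimes e_j-qe_j\otimes e_i\qquad(i<j).$$
Let $P$ be the projection onto $V_+$ along $V_-$. For an $n\times n$ matrix $y$ over an algebra, let $y^{\otimes r}$ be the matrix with entries $y_{i_1j_1}\cdots y_{i_rj_r}$. It is the product of the $r$ matrices $I\otimes\cdots\otimes y\otimes\cdots\otimes I$, so it is invertible if $y$ is. We recall two facts from \cite[Section 9.2]{ks}.

$\bullet$ The matrix $y$ satisfies \eqref{quad} if and only if $y^{\otimes2}$ commutes with the $R$-matrix $qP-q^{-1}(I-P)$, or equivalently with $P$.

$\bullet$ In that case $y^{\otimes n}\omega=\omega\,\qdet(y)$, where $\omega=\sum_{\sigma\in S_n}(-q)^{\ell(\sigma)}e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(n)}$.

\begin{lemma}\label{square}
The spaces $V_+$ and $V_-$ are simple $u_q(sl(n))$-submodules of $V\otimes V$.
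\end{lemma}

\begin{proof}
We have $\Delta(E_m)=E_m\otimes1+K_m\otimes E_m$ and $\Delta(F_m)=F_m\otimes K_m^{-1}+1\otimes F_m$. So $E_m$ sends $v^\pm_{ij}$ to a multiple of the basis vector of $V_\pm$ obtained by changing one index $m+1$ into $m$, and to zero if there is no such basis vector. The same holds for $F_m$, with $m$ and $m+1$ exchanged. The coefficients that occur are $1$, $q^{-1}$ and $1+q^2$, all non-zero.

It follows that the kernel of each $E_m$ is spanned by basis vectors, and that the common kernel of the $E_m$ is $kv^+_{11}$ in $V_+$ and $kv^-_{12}$ in $V_-$. Since the $E_m$ lower $i+j$, a non-zero submodule of $V_\pm$ meets this line. Applying the $F_m$, we see that it contains every basis vector of $V_\pm$.
\end{proof}

\begin{lemma}\label{stabilizer}
If $T$ is a bi-Galois object over $L$ with $V\square_LT\simeq V$, then $T\simeq T_g$ for some $g\in\SL(n)$.
\end{lemma}

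\begin{proof}
Take $t$ as in Lemma \ref{matrix}. Then $\lambda(t^{\otimes r})=x^{\otimes r}t^{\otimes r}$ and $\rho(t^{\otimes r})=t^{\otimes r}x^{\otimes r}$ for all $r$. Put $Q=(t^{\otimes2})^{-1}Pt^{\otimes2}$. As $P$ commutes with $x^{\otimes2}$, we have $\lambda(Q)=Q$, so $Q$ has its entries in $k$. Then $Q=\rho(Q)=(x^{\otimes2})^{-1}Qx^{\otimes2}$, so $Q$ is an idempotent endomorphism of the comodule $V\otimes V$.

By Lemma \ref{square} and since $\dim V_+>\dim V_->0$, the only such idempotents are $0$, $I-P$, $P$, $I$, and their ranks are distinct. But $P$ and $Q$ are conjugate as operators on the finite-dimensional space $V\otimes V\otimes T$, so they have the same rank. Hence $Q=P$, and $t$ satisfies \eqref{quad}.

Let $c=\qdet(t)$, so that $t^{\otimes n}\omega=\omega c$. We have $c\neq0$ because $t^{\otimes n}$ is invertible, and $c\in k$ because $\lambda(\omega c)=x^{\otimes n}\omega c=\omega c$. After dividing $t$ by an $n$-th root of $c$, Lemma \ref{recognize} applies.
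\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\phi:\PSL(n)\to\BiGal(L)$ be an injective group morphism. We show that $d=1$. Through the equivalences $-\square_LT$ (see \cite{sc1}), the group $\BiGal(L)$ acts on the finite set of isomorphism classes of simple $L$-comodules. The infinite simple group $\PSL(n)$ must act trivially, so it fixes the class of $V$. By Lemmas \ref{stabilizer} and \ref{morphism}, we may regard $\phi$ as taking its values in $G=\SL(n)/\mu_{n/d}$.

The diagonal tori of $\PSL(n)$ and $G$ are both isomorphic to $(k^*)^{n-1}$. Let $D$ be the torsion subgroup of the first one, and let $\widetilde D\subset\SL(n)$ be the preimage of $\phi(D)$. Commutators in $\widetilde D$ define a bimultiplicative map $D\times D\to\mu_{n/d}$, which is trivial because $D$ is divisible. So $\widetilde D$ consists of commuting matrices of finite order, and after conjugating $\phi$ we may assume that they are diagonal.

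Each of the two tori has exactly $n^{n-1}$ elements of order dividing $n$. Being injective, $\phi$ maps the first of these sets onto the second. The image of $\phi$ thus contains $\mu_n/\mu_{n/d}$, a central subgroup of $G$ of order $d$. Since $\PSL(n)$ has trivial center, $d=1$.
\end{proof}

\end{document}
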